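# Linear extension of Besov and Triebel–Lizorkin functions for all p > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heikkinen, Ihnatsyeva and Tuominen proved that Besov and Triebel–Lizorkin functions extend from every set satisfying the measure density condition. Their operator is nonlinear for small $p$. We show that in $\mathbb R^n$ a linear operator exists for all parameters. In complete Ahlfors regular spaces one exists for all Besov spaces, and for Triebel–Lizorkin spaces with $sq<1$. The condition $sq<1$ is sharp, and in general doubling spaces linear extension can fail for every $p$ below the known threshold. We also prove that measure density is necessary for arbitrary measurable sets.

## 1. Introduction

Let $(X,d,\mu)$ be a metric space with a Borel regular doubling measure. We say that $X$ has *doubling exponent* $n$ if $\mu(B(x,r))\gtrsim (r/R)^n\mu(B(x,R))$ for $r\le R$. It is *$n$-regular*, $n\ge1$, if $\mu(B(x,r))\approx r^n$ for $r\le 1$. A measurable set $S\subset X$ satisfies the *measure density condition* if
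$$\mu(S\cap B(x,r))\ge c\,\mu(B(x,r))\qquad (x\in S,\ 0<r\le1).\tag{MD}$$

Let $0<s,p<\infty$ and $0<q\le\infty$. A *fractional $s$-gradient* of $u:S\to\mathbb R$ is a sequence $(g_j)_{j\in\mathbb Z}$ of nonnegative measurable functions such that, outside a null set,
$$|u(x)-u(y)|\le d(x,y)^s(g_j(x)+g_j(y))\quad\text{if }2^{-j-1}\le d(x,y)<2^{-j}.$$
The Hajłasz–Triebel–Lizorkin space $M^s_{p,q}(S)$ and the Hajłasz–Besov space $N^s_{p,q}(S)$ have quasinorm $\|u\|_p+\inf\|(g_j)\|_*$. Here $\|\cdot\|_*$ is the quasinorm of $L^p(\ell^q)$ for $M^s_{p,q}$ and of $\ell^q(L^p)$ for $N^s_{p,q}$. We write $\mathcal A$ for either space, and $M^{s,p}=M^s_{p,\infty}$.

For $0<s<1$ and $S\subset\mathbb R^n$ satisfying (MD), these are the classical spaces defined by differences [HIT, Section 7]. They include the fractional Sobolev spaces $W^{s,p}(S)$.

### Previous results

Heikkinen, Ihnatsyeva and Tuominen [HIT, Theorems 1.2 and 1.3] proved that (MD) gives a bounded extension operator $\mathcal A(S)\to\mathcal A(X)$ for $0<s<1$ and all $p,q$. They proved the converse for domains in regular geodesic spaces. Like Zhou's operator for $W^{s,p}$ [Z], their operator uses medians and is nonlinear. They note that averages give a linear operator when $p>n/(n+s)$.

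Alvarado, Yang and Yuan [AYY, Theorems 1.1 and 1.2] extended this to quasi-metric spaces and to $M^{1,p}$, $p>0$. Their operator is linear when $p,q>n/(n+s)$. They proved the converse in doubling spaces for locally uniformly perfect sets. The recent papers [EMT] and [Chi] also rely on nonlinear constructions for small exponents.

For $p<n/(n+s)$ the functions need not be locally integrable, so averages are unavailable. To my knowledge, no linear extension from general sets satisfying (MD) was known in this range, even for $W^{s,p}$ in $\mathbb R^n$.

### New results

**Theorem 1.** *Let $S\subset X$ satisfy (MD), and let $0<s<1$, $0<p<\infty$, $0<q\le\infty$.*

*(a) If $X=\mathbb R^n$, there are bounded linear extension operators from $S$ for $M^s_{p,q}$, $N^s_{p,q}$ and $M^{1,p}$.*

*(b) If $X$ is complete and $n$-regular, there is a bounded linear extension operator for $N^s_{p,q}$. If $sq<1$, there is one for $M^s_{p,q}$.*

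For small $p$ the operator is composition with a discontinuous retraction.

**Theorem 2.** *Let $X$ be complete and $n$-regular, let $S$ satisfy (MD), and let $0<\theta<1$. There are a measurable set $S^+\supset\{d(\cdot,S)<1\}$ and a measurable map $\Phi:S^+\to S$, equal to the identity on $S$, such that*
$$Eu=\chi_{S^+}\,(u\circ\Phi)$$
*is a bounded extension operator for every $L^p$, for $N^s_{p,q}$ when $sp<\theta$, and for $M^s_{p,q}$ when $s\max(p,q)<\theta$.*

*If $X=\mathbb R^n$, a single $\Phi$ works for all $M^s_{p,q}$ and $N^s_{p,q}$ with $sp<1$.*

The restrictions outside $\mathbb R^n$ are necessary.

**Theorem 3.** *(a) For each integer $n\ge2$ there are a compact geodesic space with doubling exponent $n$ and a domain in it satisfying (MD), for which no bounded linear extension operator exists for any $M^s_{p,q}$ or $N^s_{p,q}$ with $0<s<1$ and $p<n/(n+s)$.*

*(b) There are a compact $1$-regular space and a subset satisfying (MD), for which no bounded linear extension operator exists for any $M^s_{p,q}$ with $0<s<1$, $p<1/(1+s)$ and $sq\ge1$.*

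Finally, for metric spaces and $0<s<1$, we remove the uniform perfectness hypothesis of [AYY].

**Theorem 4.** *Let $S$ be any measurable subset of a doubling space. The following are equivalent:*

1. *There is a bounded, possibly nonlinear, extension operator for one space $\mathcal A$ with $0<s<1$.*
2. *There is one for every such space.*
3. *There is $c>0$ such that the inequality in (MD) holds for almost every $x\in S$ and all $r\le1$.*

Thus a measurable subset of $\mathbb R^n$ that admits a bounded extension for one of these spaces admits a linear one for all of them. We do not treat the endpoint $p=n/(n+s)$ beyond Theorem 1.

## 2. Preliminaries

Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and put $\mathcal M_\eta f=(\mathcal M|f|^\eta)^{1/\eta}$. Functions on subsets are extended by zero. For $0<b<1$ and $0<\eta<\min(p,q)$,
$$\Big\|\Big(\sum_j b^{|j-k|}|f_j|\Big)_k\Big\|_*\lesssim\|(f_k)\|_*,\qquad \|(\mathcal M_\eta f_k)\|_*\lesssim\|(f_k)\|_* .\tag{2.1}$$
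The first inequality is elementary (see [HIT, Lemma 3.1]). The second follows from the maximal theorem and the Fefferman–Stein inequality [GLY].

**Gradients.** Fix $0<\delta<1$ and $K\ge1$, and put $\ell_k=\delta^k$. Then $\|u\|_{\mathcal A}\approx\|u\|_p+\inf\|(h_k)_{k\ge0}\|_*$, where the infimum is over sequences satisfying, outside a null set,
$$|u(x)-u(y)|\le \ell_k^s\,(h_k(x)+h_k(y))\quad\text{if }d(x,y)\le K\ell_k.\tag{2.2}$$
Indeed, given $(g_j)$, take $h_k=\sup\{(2^{-j}/\ell_k)^sg_j:2^{-j-1}\le K\ell_k\}$ and use (2.1). Conversely, take $g_j=Ch_k$ when $\ell_{k+1}<2^{-j}\le\ell_k$, and $g_j=2^{(j+1)s}|u|$ for $j<0$. We take $K$ as large as needed.

If $s<1$, $L\ge 1$, and $0\le u\le1$ is $L$-Lipschitz and vanishes outside $G$, then
$$\|u\|_{\mathcal A}\lesssim L^s\mu(G)^{1/p}.\tag{2.3}$$
To see this, use $g_j=C\min(2^{js},L2^{-j(1-s)})\chi_G$.

**Medians.** Let $m_u(G)$ be a median of $u$ on $G$, and put $\langle f\rangle_{G,\eta}=(\mu(G)^{-1}\int_G|f|^\eta)^{1/\eta}$. Then $|m_u(G)|\lesssim\langle u\rangle_{G,\eta}$. If $\operatorname{diam}(G\cup G')\le K\ell_k$, then
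$$|m_u(G)-m_u(G')|\lesssim \ell_k^s\big(\langle h_k\rangle_{G,\eta}+\langle h_k\rangle_{G',\eta}\big).\tag{2.4}$$
For the proof, suppose $m_u(G)\ge m_u(G')$. Choose $x\in G$ with $u(x)\ge m_u(G)$ and $h_k(x)\le2^{1/\eta}\langle h_k\rangle_{G,\eta}$. Choose $y\in G'$ similarly with $u(y)\le m_u(G')$, and apply (2.2). The same proof allows $G$ to be a single nonexceptional point $x$, with $u(x)$ and $h_k(x)$ in place of the median and the average.

## 3. Cubes and arcs

In Sections 3–6, $X$ is complete and $n$-regular, and $0<\theta<1$. We need a version of Christ's cubes [Chr] with boundary exponent close to $1$. For random cubes with a similar property, see [HT].

**Lemma 3.1.** *There are $\delta\in(0,1)$, $D\ge1$, and nested families $\mathcal D_k$, $k\ge0$, of disjoint open sets covering $X$ up to a null set, such that every $Q\in\mathcal D_k$ satisfies*
$$\operatorname{diam}Q\le D\ell_k,\qquad \mu(Q)\approx\ell_k^n,\qquad\int_Q d(x,X\setminus Q)^{-\theta}\,d\mu\lesssim\ell_k^{\,n-\theta}.\tag{3.1}$$

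*Proof.* Take $\delta$ small. Constants $C$ in this proof do not depend on $\delta$.

Let $Z_k$ be a maximal $\ell_k$-separated set. For $z\in Z_k$, use the pigeonhole principle to choose $r_z\in[\ell_k/4,\ell_k/2]$ and $R_z\in[\ell_k,2\ell_k]$ with
$$\mu\{x:|d(x,z)-r|\le6\ell_{k+1}\}\le C\delta\ell_k^n\qquad(r=r_z,R_z).$$
Let $\Sigma_k$ be the union of these shells with $6$ replaced by $5$.

Put $\pi_k(x)=z$ if $x\in B(z,r_z)$. Otherwise let $\pi_k(x)$ be the first $z$, in a fixed enumeration, with $x\in B(z,R_z)$. If $x\notin\Sigma_j$, then $\pi_j$ is constant on $B(x,5\ell_{j+1})$. The map $\pi_{j+1}\circ\dots\circ\pi_m$ moves points by less than $3\ell_{j+1}$. So for $x\notin \Sigma_j$ and $k\le j$, the value $\pi_k\circ\dots\circ\pi_m(y)$ is independent of $m\ge j$ and of $y\in B(x,\ell_{j+1})$.

For $z\in Z_k$, let $Q_z^k$ be the interior of
$$\{x:\pi_k\circ\dots\circ\pi_m(x)=z\text{ for all large }m\}.$$
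These sets are nested, disjoint for fixed $k$, and lie between $B(z,\ell_k/8)$ and $B(z,3\ell_k)$. If $x\notin\Sigma_k\cap\dots\cap\Sigma_{k+m-1}$, then $B(x,\ell_{k+m})$ lies in one $Q_z^k$.

By a volume count, the part of $\Sigma_j$ in a ball of radius $\ell_j$ is covered by $C\delta^{1-n}$ balls of radius $\ell_{j+1}$. Iterating, $\Sigma_k\cap\dots\cap\Sigma_{k+m-1}$ has measure at most $C(C\delta)^m\ell_k^n$ in each ball of radius $3\ell_k$. So if $C\delta^{1-\theta}<1$, the sets $Q_z^k$ cover almost all of $X$, and summing over $m$ gives (3.1). ∎

We call these sets *cubes*, and write $\ell(Q)=\ell_k$ for $Q\in\mathcal D_k$. In $\mathbb R^n$ we use the standard dyadic cubes, which satisfy (3.1) for every $\theta<1$.

Fix a cube $Q_0$ and order the children of each of its subcubes. This orders each generation lexicographically. Assign to the cubes $Q$ of each generation consecutive intervals of lengths $\mu(Q)$. In the limit this gives a measure-preserving map $\tau:Q_0\to[0,\mu(Q_0)]$.

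An *arc* is a set $\tau^{-1}(I)$ with $I$ an interval. Modulo null sets, arcs have the following properties.

- Subcubes are arcs, and an intersection of two arcs is an arc.
- An arc can be cut into finitely many arcs in any prescribed proportions, with respect to any finite absolutely continuous measure.
- In each generation, at most two cubes meet a given arc without being contained in it. So an arc is the union of its maximal cubes, with boundedly many in each generation.

Only countably many arcs will be used. We discard a null set so that all almost-everywhere relations among them hold on the remaining set $X_0$. Points $x,y$ always range over $X_0$. Put $\partial_U(x)=d(x,X_0\setminus U)$. Summing (3.1) over maximal cubes gives
$$\int_U\partial_U^{-\theta}\,d\mu\lesssim\mu(U)^{1-\theta/n}\quad\text{for every arc }U.\tag{3.2}$$

In $\mathbb R^n$ we use the ordering of the Hilbert curve, in which consecutive cubes of each generation touch [Bu]. Then also
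$$\operatorname{diam}U\lesssim|U|^{1/n}.\tag{3.3}$$

## 4. Mapping a cube onto a measurable set

**Lemma 4.1.** *Let $W,Q_0$ be cubes and let $A\subset Q_0$ have positive measure. There is a map $\Phi:W\to A$ taking normalized measure to normalized measure, such that $\Phi^{-1}(P)$ is an arc for each cube $P\subset Q_0$.*

*Proof.* Assign to the cubes $P\subset Q_0$ nested intervals $J_P\subset[0,\mu(W)]$ of lengths $\mu(W)\mu(A\cap P)/\mu(A)$, disjoint in each generation. By completeness, the closures of the cubes $P$ with $\tau(x)\in J_P$ shrink to a point $\Phi(x)$. Riemann sums for uniformly continuous functions identify the image measure. In particular, almost every $\Phi(x)$ lies in $A$ and in an open cube of every generation. Hence $\Phi^{-1}(P)=\tau^{-1}(J_P)$ almost everywhere. ∎

To treat large $q$ in $\mathbb R^n$ we need a map that is controlled at all scales simultaneously.

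**Proposition 4.2.** *Let $Q_0\subset\mathbb R^n$ be a dyadic cube, let $A\subset Q_0$ be measurable, and let $W$ be any Euclidean cube with $|W|=|A|>0$. There is a measure-preserving map $\Phi:W\to A$ such that*
$$L_t(x)=\frac t{\partial_W(x)}+\sup_{y\in W\setminus\{x\}}\frac{\min(t,|\Phi x-\Phi y|)}{|x-y|}$$
*satisfies, for all dyadic $P\subset Q_0$ and all $0<\theta<1$,*
$$\int_{\Phi^{-1}(P)}L_{\ell(P)}^\theta\le C(n,\theta)\,|P|.\tag{4.1}$$

Suprema of this kind are lower semicontinuous functions of $(x,\Phi x)$, hence measurable. The proof uses a weak-type estimate for convex functions.

**Lemma 4.3.** *Let $\Gamma\subset\mathbb R^n\times\mathbb R^n$ lie in the subdifferential of a convex function. Suppose its first and second projections have diameters at most $C_0a$ and $C_0b$. Then there is a closed set $F$ with $|\mathbb R^n\setminus F|\le a^n/16$ such that*
$$|z-z'|\le C(n,C_0)\,\frac ba\,\big(|x-x'|+d(x,F)\big)\quad\text{for }(x,z),(x',z')\in\Gamma.$$

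*Proof.* Translate and dilate both variables so that both projections lie in the closed unit ball. We then need $|\mathbb R^n\setminus F|\le\varepsilon$ for a given $\varepsilon=\varepsilon(n,C_0)$.

The supremum $f$ of the supporting affine functions given by $\Gamma$ is convex and $1$-Lipschitz, and $\Gamma\subset\partial f$. The positive measure $\nu=\Delta f|_{B(0,10)}$ has mass at most $C(n)$. By the weak $(1,1)$ inequality, the closed set $F=\{\mathcal M\nu\le C_1\}$ has the required size for large $C_1$.

Let $y\in F$ be nearest to $x$, and let $r>|x-y|+|x-x'|$. It suffices to show $|z-z'|\lesssim r$. This is trivial for $r\ge1$.

For $r<1$, subtract an affine function so that $f\ge0=f(y)$. The mean $m(t)$ of $f$ over $\partial B(y,t)$ is convex in $t$ and vanishes at $0$. Also $m'(t)=c_nt^{1-n}\Delta f(B(y,t))$ for almost every $t$. Hence $m(3r)\lesssim r^2$. The mean value inequality gives $f\lesssim r^2$ on $B(y,2r)$. So all subgradients at points of $B(y,r)$ are $O(r)$. ∎

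*Proof of Proposition 4.2.* We use the dyadic grid generated by $W$ in the source and that of $Q_0$ in the target.

We build a tree of *nodes* $\alpha=(U,T,Q)$. Here $U\subset W$ is an arc, $Q\subset Q_0$ is a dyadic cube, $T\subset Q$ is an arc, and $|U|=|A\cap T|>0$. A node is *full* if $T=Q$, and *partial* otherwise. The root is $(W,Q_0,Q_0)$. The children of a node will have disjoint sources in $U$, disjoint targets in $T$, and strictly smaller cubes.

**Step 1: children of a partial node.** Let $Q'$ run over the children of $Q$ with $|A\cap T\cap Q'|>0$. Cut $U$ into arcs $U'$ with these measures. The children are $(U',T\cap Q',Q')$.

**Step 2: children of a full node.** Put $\lambda=(|Q|/|U|)^{1/n}\ge1$. By the Brenier–McCann theorem [Br, Mc], there is a gradient $\phi$ of a convex function that takes Lebesgue measure on $U$ to Lebesgue measure on $A\cap Q$.

The transposed graph of $\phi$ lies in the subdifferential of the conjugate function. Using (3.3), apply Lemma 4.3 to the graph and to its transpose. We get closed sets $F,F'$ with
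$$|\mathbb R^n\setminus F|\le|U|/16,\qquad|\mathbb R^n\setminus F'|\le|Q|/16.$$
Put $\rho(x)=d(x,F)+\lambda^{-1}d(\phi x,F')$. Then $\rho\lesssim|U|^{1/n}$, and for $x,y\in U$,
$$\lambda^{-1}|\phi x-\phi y|\lesssim|x-y|+\rho(x),\qquad|x-y|\lesssim\lambda^{-1}|\phi x-\phi y|+\rho(x).\tag{4.2}$$
By the triangle inequality, it follows that
$$\rho(x)\le C\big(\rho(y)+\min\{|x-y|,\lambda^{-1}|\phi x-\phi y|\}\big).\tag{4.3}$$

Fix a small $\kappa=\kappa(n)>0$ and define two families.

- $\mathcal V$ consists of the maximal source cubes $V$ containing some $x\in U$ with $\operatorname{diam}V\le\kappa\rho(x)$.
- $\mathcal R$ consists of the maximal target cubes $R$ containing some $\phi x$ with $\operatorname{diam}R\le\kappa\lambda\rho(x)$.

For small $\kappa$ we have $V\subset W$ and $R\subsetneq Q$. Maximality and (4.3) give
$$\begin{aligned}\tfrac\kappa2\rho(y)&<\operatorname{diam}V<\tfrac12\rho(y)&&\text{if }y\in V\cap U,\\ \tfrac\kappa2\rho(y)&<\lambda^{-1}\operatorname{diam}R<\tfrac12\rho(y)&&\text{if }\phi y\in R.\end{aligned}\tag{4.4}$$
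In particular, $\{\rho>0\}=U\cap\bigcup\mathcal V=\phi^{-1}(\bigcup\mathcal R)$.

Put $a_{VR}=|V\cap\phi^{-1}(R)|$. Then $\sum_Ra_{VR}=|V\cap U|$ and $\sum_Va_{VR}=|R\cap A|$. Call $V$ and $R$ *linked* if $a_{VR}>0$. Linked cubes satisfy $\ell(R)\approx\lambda\ell(V)$. By (4.2) and (4.4), each cube is linked to boundedly many cubes.

Since one of the two terms of $\rho(y)$ is at least $\rho(y)/2$, (4.4) also gives
$$V\cap F=\emptyset\quad\text{or}\quad R\cap F'=\emptyset\qquad\text{whenever }V,R\text{ are linked}.\tag{4.5}$$

Cut each arc $V\cap U$ into arcs $U_{VR}$ of measures $a_{VR}$. Cut each $R$ into arcs $T_{VR}$ with $|A\cap T_{VR}|=a_{VR}$. The children of the node are the triples $(U_{VR},T_{VR},R)$ with $V,R$ linked.

Points with $\rho=0$ *terminate* at this node, and there we set $\Phi=\phi$. They are mapped, preserving measure, onto $(A\cap Q)\setminus\bigcup\mathcal R$.

**Step 3: summability.** For $0<\beta<1$ put $e_\beta(\alpha)=|Q|^\beta|U|^{1-\beta}$, so that $|U|\le e_\beta(\alpha)\le|Q|$.

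The *successors* of $\alpha$ are its first full strict descendants $(U_i,Q_i,Q_i)$. The $U_i$ are disjoint, and so are the $Q_i$. Hence the convex function
$$\psi(\beta)=\sum_i(|Q_i|/|Q|)^\beta(|U_i|/|U|)^{1-\beta}$$
is at most $1$ on $[0,1]$.

If $\alpha$ is full, split the sum according to (4.5). The Cauchy–Schwarz inequality gives $\psi(1/2)\le\frac14+\frac14$. By convexity,
$$\psi(\beta)\le1-\min(\beta,1-\beta)<1.\tag{4.6}$$

The *block* of a node consists of the node and its descendants above its successors, excluding the successors. The block of a partial node contains at most two nodes of each cube size, because $T$ is an arc. So the sum of $e_\beta$ over it is $\lesssim e_\beta(\alpha)$.

The same holds for a full node. Indeed, each $R$ occurs in boundedly many children, so Hölder's inequality bounds the sum over the children by $Ce_\beta(\alpha)$. Write $\alpha'\preceq\alpha$ if $\alpha'$ is $\alpha$ or a descendant of $\alpha$. With (4.6) we obtain
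$$\sum_{\alpha'\preceq\alpha}e_\beta(\alpha')\lesssim e_\beta(\alpha)\quad\text{for every node }\alpha.\tag{4.7}$$

In particular $\sum_\alpha|U_\alpha|<\infty$. So almost every point lies in finitely many sources and terminates, and $\Phi$ is defined almost everywhere.

The terminal sets are mapped, preserving measure, onto disjoint subsets of $A$ of total measure $|A|$. Hence $\Phi:W\to A$ preserves measure. Since $\Phi(U_\alpha)\subset T_\alpha$, comparing measures gives $\Phi^{-1}(T_\alpha)=U_\alpha$ almost everywhere.

The map $\Phi$ does not depend on $\theta$. From now on write $e=e_{\theta/n}$.

**Step 4: the estimate on one node.** For $x\in U_\alpha$ let
$$\Lambda_\alpha(x)=\sup_{y\in U_\alpha\setminus\{x\}}\frac{|\Phi x-\Phi y|}{|x-y|}.$$
Let $\Lambda'_\alpha(x)$ be the same supremum, omitting those $y$ for which some child's source contains both $x$ and $y$. We claim that $\int_{U_\alpha}(\Lambda_\alpha')^\theta\lesssim e(\alpha)$.

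If $\alpha$ is partial, then $\Lambda'_\alpha\le\operatorname{diam}Q/\partial_{U'}$ on each of the at most $2^n$ arcs $U'$. The claim follows from (3.2).

Let $\alpha$ be full. For $x\in U_{VR}$, choose $x'\in V\cap\phi^{-1}(R)$. Both $\Phi x$ and $\phi x'$ lie in $R$, so (4.2) and (4.4) give
$$|\Phi x-\phi x|\lesssim\lambda\rho(x).\tag{4.8}$$
This also holds where $\rho=0$. With (4.2) and (4.3) it gives $|\Phi x-\Phi y|\lesssim\lambda(|x-y|+\rho(x))$.

Thus $\Lambda'_\alpha\lesssim\lambda(1+\ell(V)/\partial_{U_{VR}})$ on $U_{VR}$. Each $V$ contains boundedly many such arcs, so (3.2) yields
$$\Lambda'_\alpha\lesssim\lambda\ \text{ on }\{\rho=0\},\qquad\int_{V\cap U}(\Lambda'_\alpha)^\theta\lesssim\lambda^\theta|V|\ \text{ for }V\in\mathcal V.\tag{4.9}$$
The cubes $V$ are disjoint and lie in a ball of radius $C|U|^{1/n}$. Since $\lambda^\theta|U|=e(\alpha)$, the claim follows.

Considering the last node whose source contains both $x$ and $y$ gives
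$$\Lambda_\alpha^\theta\le\sum_{\alpha'\preceq\alpha}(\Lambda'_{\alpha'})^\theta\chi_{U_{\alpha'}}.$$
Therefore, by (4.7),
$$\int_{U_\alpha}\Lambda_\alpha^\theta\lesssim e(\alpha)\le|Q_\alpha|.\tag{4.10}$$

**Step 5: proof of (4.1).** Let $t=\ell(P)$, and assume $|A\cap P|>0$. On the source of any node $\alpha'$,
$$L_t\le2t/\partial_{U_{\alpha'}}+\Lambda_{\alpha'}.\tag{4.11}$$
The full nodes whose cubes contain $P$ form a finite chain. Let $\alpha=(U,Q,Q)$ be the last one, and use the notation of Step 2 for it.

*Case 1: $P\subset R$ for some $R\in\mathcal R$.* Boundedly many children of $\alpha$ have targets meeting $A\cap P$ in positive measure. By the choice of $\alpha$, they are partial, and so are all their descendants whose cubes contain $P$. By Step 1, $\Phi^{-1}(P)$ is therefore the union of the sources of boundedly many nodes with cube $P$. Now (4.11), (3.2) and (4.10) give (4.1).

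*Case 2: every $R\in\mathcal R$ meeting $P$ lies in $P$.* Let $x\in\Phi^{-1}(P)\subset U$. Then $\rho(x)\lesssim t/\lambda$ by (4.4), and $d(\phi x,P)\lesssim t$ by (4.8). By the second inequality in (4.2), the set $\Phi^{-1}(P)$ and all $V\in\mathcal V$ meeting it lie in a ball $B$ of radius $Ct/\lambda$.

On $\Phi^{-1}(P)$ we have
$$L_t\le2t/\partial_U+\Lambda'_\alpha+\sum_{\alpha'}\Lambda_{\alpha'}\chi_{U_{\alpha'}},$$
where $\alpha'$ runs over the children of $\alpha$ with cubes inside $P$. We integrate the $\theta$-th power of each term.

- Cover $U\cap B$ by boundedly many arcs $U\cap V'$, with $V'$ a dyadic cube of side $\lesssim t/\lambda$. By (3.2), the first term contributes $\lesssim t^\theta(t/\lambda)^{n-\theta}$.
- By (4.9), the second contributes $\lesssim\lambda^\theta(t/\lambda)^n$.
- By (4.10), the third contributes $\lesssim\sum_{R\in\mathcal R,\,R\subset P}|R|$.

Since $\lambda\ge1$, each contribution is $\lesssim|P|$. ∎

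## 5. The retraction

Let $S\neq\emptyset$ satisfy (MD). The Lebesgue density theorem gives $\mu(\overline S\setminus S)=0$, so we may assume that $S$ is closed.

A *Whitney cube* is a maximal cube $W$ of generation at least $0$ with $d(W,S)\ge\ell(W)$. Let $O$ be the union of those of generation $0$, and put $S^+=X\setminus O$. Let $\mathcal W$ be the family of the other Whitney cubes. They cover almost all of $S^+\setminus S$, and $d(\cdot,S)\approx\ell(W)$ on each $W\in\mathcal W$.

We use a variant of Shvartsman's reflected sets [Sh]. By (MD), each $W\in\mathcal W$ has a cube $P_W$ of the same generation with
$$d(W,P_W)\lesssim\ell(W),\qquad\mu(P_W\cap S)\gtrsim\mu(W).$$
Since Whitney cubes are disjoint, every cube $P$ satisfies
$$\sum_{W:\,P_W\subset P}\mu(P_W)\lesssim\mu(P).\tag{5.1}$$
Let
$$A_W=\big\{z\in P_W\cap S:\ \#\{W':z\in P_{W'}\subset P_W\}\le N_0\big\}.$$
For a large constant $N_0$, (5.1) and Chebyshev's inequality give $\mu(A_W)\approx\mu(W)$. Moreover,
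$$\#\{W:P\subset P_W,\ A_W\cap P\ne\emptyset\}\le N_0.\tag{5.2}$$
To see this, apply the definition of $A_W$ at a point of $A_W\cap P$, for the largest $P_W$ occurring. The same argument shows that $\sum_W\chi_{A_W}\le N_0$.

Define $\Phi$ to be the identity on $S'=S\cup O$. On $W\in\mathcal W$, let $\Phi:W\to A_W$ be given by Lemma 4.1. In $\mathbb R^n$, use instead Proposition 4.2, preceded by a dilation of ratio $\approx1$. In both cases
$$\Phi_*\mu\le C\mu|_{S'},\qquad d(\Phi y,y)\lesssim d(y,S).\tag{5.3}$$

For $k\ge0$ put
$$w_k(x)=\max\Big(1,\ \sup\Big\{\frac{\ell_k}{d(x,y)}:d(\Phi x,\Phi y)>D\ell_k\Big\}\Big),\qquad w_k^*=\sup_{j\ge k}w_j .$$

**Lemma 5.1.** *For every $P\in\mathcal D_k$,*
$$\int_{\Phi^{-1}(P)}w_k^\theta\,d\mu\lesssim\mu(P).\tag{5.4}$$
*In $\mathbb R^n$ this holds with $w_k^*$ in place of $w_k$, for every $\theta<1$.*

*Proof.* On $S$, (5.3) gives $w_k^*\lesssim1$. If $P\subset O$, then $w_k^*\le1+\ell_k/\partial_P$ on $P$. So the integral over $S'\cap\Phi^{-1}(P)$ is $\lesssim\mu(P)$.

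Let $W\in\mathcal W$ with $\mu(A_W\cap P)>0$. Put $U=W\cap\Phi^{-1}(P)$ and $t=\min(\ell_k,\ell(W))$. Let $x\in U$.

By (5.3), $d(\Phi x,\Phi y)\lesssim d(x,y)+\ell(W)$ for all $y$. So points $y\notin W$ contribute at most $C(1+t/\partial_W(x))$ to $w_k^*(x)$.

In the general case, points $y\in U$ contribute nothing to $w_k(x)$. If $U\ne W$, then $t=\ell_k$. Thus $w_k\lesssim1+t/\partial_U$ on $U$, which is an arc of measure $\lesssim t^n$. In $\mathbb R^n$ we have instead $w_k^*\lesssim1+L_t$ on $U$.

By (3.2) or (4.1), the integral over $U$ is $\lesssim t^n\approx\mu(P\cap P_W)$. Sum over $W$ using (5.1) and (5.2). ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* By (5.3), $E$ is well defined on equivalence classes and bounded on every $L^p$.

Choose $\sigma\in(s,2s]$ with $\sigma p<\theta$. In $\mathbb R^n$, first choose $\theta\in(sp,1)$. For $M^s_{p,q}$ in a general regular space, require also $\sigma q<\theta$.

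Let $u\in\mathcal A(S)$, and extend it by zero to a function $v$ on $S'$. Then $Eu=v\circ\Phi$. Since $d(S,O)\ge1$, we have $\|v\|_{\mathcal A(S')}\lesssim\|u\|_{\mathcal A(S)}$. Take a nearly optimal sequence $(h_k)$ in (2.2) for $v$, enlarged so that $h_0\ge|v|$.

Fix $0<\eta<\min(p,q)$. For $Q\in\mathcal D_k$ put $a_Q=\inf_Q\mathcal M_\eta h_k$, and let $a_k=\sum_{Q\in\mathcal D_k}a_Q\chi_Q$. By (2.1), $\|(a_k)\|_*\lesssim\|u\|_{\mathcal A(S)}$.

For $Q\in\mathcal D_k$ meeting $S'$, let $c_Q$ be a median of $v$ on $\{z\in S':d(z,Q)<\ell_k\}$. This set has measure $\approx\ell_k^n$. By (2.4),
$$|c_Q-c_{Q'}|\lesssim\ell_k^sa_Q$$
whenever $Q'\in\mathcal D_k\cup\mathcal D_{k+1}$ meets $S'$ and $d(Q,Q')\le D\ell_k/\delta$. Also $|c_Q|\lesssim a_Q$ for $k=0$.

By the Lebesgue density theorem, $c_Q\to v(z)$ as $Q$ shrinks to $z$, for almost every $z\in S'$. Telescoping from the least $k\ge0$ with $D\ell_k<d(z,z')$ gives
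$$|v(z)-v(z')|\lesssim\sum_{k\ge0:\ D\ell_k<d(z,z')}\ell_k^s\,(a_k(z)+a_k(z')).$$

Apply this with $z=\Phi x$ and $z'=\Phi y$, where $d(x,y)\le\ell_m$. For each $k$ in the sum, both $w_k(x)$ and $w_k(y)$ are at least $\max(1,\ell_k/\ell_m)$. Hence, at both points,
$$(\ell_k/\ell_m)^s\le\delta^{(\sigma-s)|k-m|}w_k^\sigma.$$
So $Eu$ satisfies (2.2), with $K=1$, for the sequence
$$\Big(C\sum_k\delta^{(\sigma-s)|k-m|}F_k\Big)_m,\qquad F_k=w_k^\sigma\,(a_k\circ\Phi).$$
By (2.1), it remains to prove
$$\|(F_k)\|_*\lesssim\|(a_k)\|_*.\tag{6.1}$$

*Besov spaces, and the case $p=q$.* Since $\sigma p<\theta$, (5.4) gives $\|F_k\|_p\lesssim\|a_k\|_p$ for each $k$.

*Triebel–Lizorkin spaces with $q<p$.* Put $r=p/q$ and $b=\theta/(\sigma q)>r$. Primes denote conjugate exponents. Let $f\ge0$ with $\|f\|_{r'}=1$, and let $g$ be the density of $\Phi_*(f^{b'}\mu)$. By (5.3) and duality, $\|g\|_{r'/b'}\lesssim1$.

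For $Q\in\mathcal D_k$, Hölder's inequality and (5.4) give
$$\int_{\Phi^{-1}(Q)}fw_k^{\sigma q}\lesssim\mu(Q)^{1/b}\Big(\int_Qg\Big)^{1/b'}\lesssim\int_Q(\mathcal Mg)^{1/b'}.$$
Since $r'/b'>1$, the maximal theorem yields
$$\int f\sum_kF_k^q\lesssim\int(\mathcal Mg)^{1/b'}\sum_ka_k^q\lesssim\Big\|\sum_ka_k^q\Big\|_r .$$
This is (6.1) by duality.

*Triebel–Lizorkin spaces with $q>p$.* For $m\in\mathbb Z$, let $\mathcal Q_m$ consist of the cubes $Q$ with
$$2^m<\|(a_P)_{P\supset Q}\|_{\ell^q}\le2^{m+1},$$
and let $O_m$ be their union. Every cube with $a_Q>0$ lies in one $\mathcal Q_m$. Since $O_m\subset\{\|(a_k)\|_{\ell^q}>2^m\}$, we have
$$\sum_m2^{mp}\mu(O_m)\lesssim\|(a_k)\|_*^p .$$
Also $\|(a_Q\chi_Q)_{Q\in\mathcal Q_m}\|_{\ell^q}\le2^{m+1}$ at every point.

Let $k(Q)$ be the generation of $Q$, and put
$$G_m=\big\|\big(a_Qw_{k(Q)}^\sigma\chi_{\Phi^{-1}(Q)}\big)_{Q\in\mathcal Q_m}\big\|_{\ell^q}.$$
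Then $\|(F_k)\|_{\ell^q}^p\le\sum_mG_m^p$. So it suffices to show $\int G_m^p\lesssim2^{mp}\mu(O_m)$.

In $\mathbb R^n$, we have $G_m\le2^{m+1}(w^*_{k(P)})^\sigma$ on $\Phi^{-1}(P)$ for each maximal $P\in\mathcal Q_m$. Lemma 5.1 gives the bound.

In the general case $\sigma q<\theta$, so (5.4) gives
$$\int G_m^q\lesssim\sum_{Q\in\mathcal Q_m}a_Q^q\mu(Q)\lesssim2^{mq}\mu(O_m).$$
The function $G_m$ vanishes outside $\Phi^{-1}(O_m)$, which has measure $\lesssim\mu(O_m)$. Hölder's inequality gives the bound. ∎

*Proof of Theorem 1.* Theorem 2 covers $p\le1$ when $s<1$, and covers $M^{1,p}$ for $p<1$. For $p\ge1$, a linear extension operator for $M^{1,p}$ is given by [HKT, Theorem 6].

It remains to treat $s<1$ and $p>1$. This case is stated in [HIT]. We include a proof that covers all $q$.

The bounded operator of [HIT, Section 5] has the form
$$E_0u=u\chi_S+\sum_i m_u(B_i^*\cap S)\,\psi_i.$$
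Here $0\le\psi_i\le1$ is $C/r_i$-Lipschitz and supported in $B(x_i,2r_i)$. These balls have bounded overlap, and $r_i<1$. The ball $B_i^*$ has radius $r_i$ and is centred in $S$ within $15r_i$ of $x_i$.

Replacing medians by averages gives a linear extension operator. It differs from $E_0u$ by $f=\sum_ic_i\psi_i$, where $c_i$ is the average minus the median.

Use (2.2) for $u$ with $\delta=1/2$. Let $Y_k$ be the union of the balls $B(x_i,2r_i)$ with $2^{-k-1}\le r_i<2^{-k}$, and put $H_k=\chi_{Y_k}\mathcal Mh_k$. By the single-point form of (2.4) and by (MD), $|c_i|\lesssim2^{-ks}H_k$ on each such ball. Hence $|f|\lesssim\sum_k2^{-ks}H_k$, and for $d(x,y)\le2^{-m}$,
$$|f(x)-f(y)|\lesssim\sum_k2^{-ks}\min(1,2^{k-m})\,(H_k(x)+H_k(y)).$$
By (2.1), $\|f\|_{\mathcal A}\lesssim\|(H_k)\|_*$.

For Besov spaces, the maximal theorem bounds this by $C\|(h_k)\|_*$. For Triebel–Lizorkin spaces, bounded overlap gives $\|(H_k)\|_{\ell^q}\lesssim\mathcal M(\sup_kh_k)$, and the same bound follows. ∎

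## 7. Proof of Theorem 3

For (a), let $Y=[0,1]^n$ with Lebesgue measure. For (b), let $n=1$ and $Y=\{0,1\}^{\mathbb N}$ with the uniform product measure. In this case $d(z,z')=2^{-m}$, where $m$ is the length of the common initial segment. The cubes of $Y$ are then the cylinders, which we identify with dyadic intervals.

For each large $k$, let $\mathcal F_k$ be the family of dyadic cubes of generation $k$ contained in $\{1/(k+1)<x_1<1/k\}$. All these cubes are disjoint, and those in $\mathcal F_k$ have total measure $\approx k^{-2}$.

Choose a point $y_Q$ in each $Q\in\mathcal F_k$, taking the centre in (a). Attach at $y_Q$ a segment $(0,2^{-k}]$ with measure $t^{n-1}dt$. Call the resulting space $X$. Write $(y,t)$ for the point at height $t\ge0$ above $y$, and define
$$d((y,t),(y',t'))=\begin{cases}|t-t'|,&y=y',\\ t+d(y,y')+t',&y\ne y'.\end{cases}$$

Since the cubes are disjoint, the segments contribute at most $Cr^n$ to the measure of a ball of radius $r$ centred in $Y$. Considering $r\le t$ and $r>t$ separately then gives
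$$\mu(B((y,t),r))\approx r(r+t)^{n-1}\qquad(r\le\operatorname{diam}X).$$
So $X$ is compact with doubling exponent $n$. It is geodesic in (a) and $1$-regular in (b).

Take $S=(0,1)^n\setminus\{y_Q\}$ in (a), which is a domain in $X$. Take $S=Y$ in (b). Both sets satisfy (MD).

The function $\chi_S$ belongs to no space $\mathcal A(X)$. Indeed, use (2.2) with $\delta=1/2$. For each $Q\in\mathcal F_k$, we must have $h_k\ge2^{ks}/2$ almost everywhere on $Q$ or almost everywhere on its segment. Hence $\|h_k\|_p^p\gtrsim2^{ksp}k^{-2}\to\infty$.

Suppose $E$ is a bounded linear extension operator. Then $E1\ne\chi_S$, so $E1$ is nonzero on a compact subinterval of some segment. Restricting to that interval and rescaling gives a bounded linear map
$$T:\mathcal A(Y)\to\mathcal A([0,1]),\qquad T1\ne0.$$
We show that no such map exists. We use Hajłasz's embedding
$$M^{s,p}([0,1])\subset L^{p/(1-sp)}([0,1])\qquad(sp<1);$$
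see [HIT, Lemma 3.4].

### Part (a)

Since $p<n/(n+s)$ and $n>1$, we can choose $r$ with
$$\frac{np}{n-sp}<r<\min\Big(1,\frac p{1-sp}\Big).$$
For $0<s'<s$ we have $\mathcal A([0,1])\subset M^{s',p}([0,1])$, using the gradient $\sup_{j\ge-1}2^{-j(s-s')}g_j$. So $T$ is bounded into $L^r$.

Write $1=\sum_i\varphi_i$ on $Y$, using $O(m^n)$ nonnegative functions that are $Cm$-Lipschitz and have supports of measure $O(m^{-n})$. By (2.3) and $r<1$,
$$\|T1\|_r^r\le\sum_i\|T\varphi_i\|_r^r\lesssim m^{\,n-r(n/p-s)}\to0\qquad(m\to\infty).$$
This contradicts $T1\ne0$.

### Part (b)

**Step 1: a colouring.** This step adapts the idea of Kalton's representation of operators on $L^r$, $r<1$ [K].

Put $r=p/(1-sp)<1$, and let $f_Q=T\chi_Q$ for cylinders $Q$. By (2.3) and the embedding, $\|f_Q\|_r^r\lesssim\mu(Q)$. The functions $\sum_{Q\in\mathcal D_k}|f_Q|^r$ increase with $k$ and are bounded in $L^1$. Their limit $Z$ is therefore finite almost everywhere.

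So for almost every $x$, the set function $Q\mapsto f_Q(x)$ has bounded variation and defines a finite signed measure $\nu_x$ on $Y$. For every $k$,
$$|T1(x)|\le Z(x)\max_{Q\in\mathcal D_k}|f_Q(x)|^{1-r}.$$
Hence $\nu_x$ has an atom wherever $T1(x)\ne0$.

Isolate an atom in a small cylinder. There are only countably many choices of a cylinder and a rational number. So we can find a cylinder $Q_0$, a rational $a>0$, an integer $k_0$ and a measurable set $G\subset[0,1]$ with $|G|>0$, having the following property. For $x\in G$ and $k\ge k_0$, one cylinder $Q\subset Q_0$ of generation $k$ has $|f_Q(x)|>2a$, and all the others have $|f_Q(x)|<a$.

Call this cylinder the *$k$-colour* of $x$. By Chebyshev's inequality, each $k$-colour occupies measure at most $C_02^{-k}$.

**Step 2: test functions.** Let $\mathcal K$ be a set of $N$ integers, all at least $k_0$. With independent random signs $\varepsilon_Q$, put
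$$u=\sum_{k\in\mathcal K}\sum_{Q\in\mathcal D_k}\varepsilon_Q2^{-ks}\chi_Q.$$
The constants $\sum_{k\in\mathcal K,\,k>m}2^{(m-k)s}$, $m\ge 0$, satisfy (2.2) for $u$ with $\delta=1/2$ and $K=1$. Thus $\|Tu\|_{M^s_{p,q}}\lesssim N^{1/q}$.

For each choice of signs, take a nearly optimal $(h_m)$ in (2.2) for $Tu$. Put $\bar h_m=(\mathbb E\,h_m^p)^{1/p}$. Since $q>p$, Minkowski's inequality and (2.1) give, for fixed $\eta<p$,
$$\|(\mathcal M_\eta\bar h_m)\|_{L^p(\ell^q)}\lesssim N^{1/q}.\tag{7.1}$$

Suppose $x,y\in G$ have different $k$-colours, with $k\in\mathcal K$. Changing the sign attached to the colour of $x$ changes $Tu(x)-Tu(y)$ by at least $2a2^{-ks}$. So $|Tu(x)-Tu(y)|\ge a2^{-ks}$ with probability at least $1/2$. Hence, outside a null set,
$$\max(\bar h_{k+j}(x),\bar h_{k+j}(y))\ge c2^{js}\quad\text{if }|x-y|\le2^{-k-j}.\tag{7.2}$$

**Step 3: colours must change.** Fix an integer $L$ with $\frac232^L>C_0$, and let $J\ge1$. Call a dyadic interval $I$ *good* if $|I\setminus G|\le2^{-J-L}|I|/6$.

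Let $k\in\mathcal K$, let $I$ be good with length $2^{L-k}$, and let $1\le j\le J$. Slide a window of length $2^{-k-j}$ along $I$. Suppose that in every position some $k$-colour fills more than $2/3$ of the window. By continuity it is always the same colour. That colour then fills more than $2/3$ of $I$, contrary to the choice of $L$.

So in some window no colour fills more than $2/3$. By (7.2), the points of $G$ in this window with $\bar h_{k+j}<c2^{js}$ all have one colour. Hence $\bar h_{k+j}\ge c2^{js}$ on at least $1/6$ of the window. It follows that
$$\mathcal M_\eta\bar h_{k+j}\gtrsim2^{js}\quad\text{on some dyadic interval }I_j\subset I\text{ of length }2^{-k-j}.$$
For intervals $I$ of length $2^{L-k}$ that are not good, choose $I_j$ arbitrarily. Put $G_{k,j}=\bigcup_II_j$.

**Step 4: the contradiction.** By the density theorem, we can choose $k_1\ge k_0+L$ so that, for all $x$ in a set of measure at least $|G|/2$, every dyadic interval of length at most $2^{L-k_1}$ containing $x$ is good. Take
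$$\mathcal K=\{k_1+i(J+L):0\le i<N\}.$$

The set $G_{k,j}$ is a union of dyadic intervals of generation $k+j$. It has density $2^{-L-j}$ in every dyadic interval of generation $k-L$. So for fixed $j$, the sets $G_{k,j}$, $k\in\mathcal K$, are independent and have measure $2^{-L-j}$.

Take $N$ large. By the law of large numbers, every point outside a set of measure $|G|/4$ lies, for each $j\le J$, in at least $N2^{-L-j-1}$ of these sets. The indices $k+j$ are all distinct. Hence, on a set of measure at least $|G|/4$,
$$\|(\mathcal M_\eta\bar h_m)\|_{\ell^q}\gtrsim N^{1/q}\,\big\|(2^{j(s-1/q)})_{j=1}^J\big\|_{\ell^q}.$$
The constants do not depend on $J$ or $N$. Since $sq\ge1$, the last factor tends to infinity with $J$. This contradicts (7.1). ∎

## 8. Proof of Theorem 4

After a null set is deleted, (3) implies (2) by [HIT, Theorem 1.2]. Clearly (2) implies (1). Assume (1).

Choose a doubling exponent $n>sp$, and put $\gamma=1-sp/n\in(0,1)$. Fix $x_0$ in the support of $\mu|_S$, which contains almost every point of $S$. Write
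$$B_k=B(x_0,2^{-k}),\qquad F_k=\mu(B_k),\qquad f_k=\mu(S\cap B_k)>0.$$
It suffices to show $f_k\gtrsim F_k$ for all $k\ge0$.

**Step 1: a weak Sobolev inequality.** Let $B=B_{k-1}$. Suppose $v\in\mathcal A(X)$ equals a constant $c$ on a set $G\subset B$ with $\mu(G)=b\,\mu(B)>0$. We claim that
$$|c-m_v(B)|^p\lesssim 2^{-ksp}\,b^{-\gamma}\,\|v\|_{\mathcal A}^p/\mu(B).\tag{8.1}$$

Use (2.2) with $\delta=1/2$, so that $\|h_j\|_p\lesssim\|v\|_{\mathcal A}$ for all $j$. Choose $J\ge0$ with $2^{-Jn}\approx b$. Then choose $x\in G$ with $h_{k+J}(x)^p\lesssim\|v\|^p_{\mathcal A}/\mu(G)$.

Apply (2.4) with $\eta=p$ along the chain
$$B,\ B(x,2^{-k}),\ \dots,\ B(x,2^{-k-J}),\ \{x\}.$$
Since $\mu(B(x,2^{-k-j}))\gtrsim2^{-jn}\mu(B)$, this gives
$$|c-m_v(B)|\lesssim2^{-ks}\|v\|_{\mathcal A}\,\mu(B)^{-1/p}\sum_{j=0}^J2^{j(n/p-s)},$$
which is (8.1).

**Step 2: good scales.** Fix $\varepsilon\in(0,1)$. Call $k$ *good* if $k=0$ or $f_{k-1}\ge(1+\varepsilon)f_k$. We show that $f_k\ge c_\varepsilon F_k$ for good $k$, by an iteration like that in [KMR].

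Put $r_j=2^{-k-1}(1+2^{-j})$ and $b_j=\mu(S\cap B(x_0,r_j))/\mu(B)$. Take a $2^{k+j+2}$-Lipschitz cutoff on $S$ that equals $1$ on $B(x_0,r_{j+1})$ and $0$ outside $B(x_0,r_j)$. By (2.3), its extension $v$ satisfies $\|v\|_{\mathcal A}^p\lesssim2^{(k+j)sp}b_j\,\mu(B)$. So (8.1) gives
$$|1-m_v(B)|^p\lesssim2^{jsp}b_jb_{j+1}^{-\gamma}.$$

The same bound holds for $|m_v(B)|^p$, with a constant depending on $\varepsilon$. For $k>0$, apply (8.1) to $G=(S\cap B)\setminus B_k$, which has measure at least $\varepsilon b_{j+1}\mu(B)$. For $k=0$, use $|m_v(B)|^p\le2\|v\|_p^p/\mu(B)$.

Adding the two bounds gives $b_{j+1}^\gamma\le C_\varepsilon2^{jsp}b_j$. Iterating,
$$b_j^{\gamma^j}\le b_0\prod_{i<j}(C_\varepsilon2^{isp})^{\gamma^i}\le C_\varepsilon'b_0 .$$
Since $\inf_jb_j>0$, the left side tends to $1$. Thus $b_0\ge1/C'_\varepsilon$, as required.

**Step 3: all scales.** Given $k$, let $k_0\le k$ be the largest good index. Let $N$ be the number of $j\in(k_0,k]$ with $B_{j-1}\ne B_j$. Then $f_{k_0}\le(1+\varepsilon)^Nf_k$.

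For each such $j$, choose $y\in B_{j-1}\setminus B_j$. The ball $B(y,2^{-j-1})$ lies in $B_{j-2}\setminus B_{j+1}$. Hence $F_{j-2}\ge(1+c_0)F_{j+1}$, where $c_0\in(0,1)$ depends only on the doubling constant. Multiplying these inequalities gives
$$(1+c_0)^N\le(F_{k_0-1}/F_{k+1})^3\lesssim(F_{k_0}/F_k)^3 .$$
Choose $\varepsilon$ with $(1+\varepsilon)^3=1+c_0$. Then $f_k/F_k\gtrsim f_{k_0}/F_{k_0}\ge c_\varepsilon$. ∎
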